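# The Helmholtz projection and $\mathcal R$-boundedness for two-phase Stokes problems in rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maryani and Saito constructed $\mathcal R$-bounded solution operators for the two-phase Stokes resolvent problem in uniform $W_r^{2-1/r}$ domains. They assumed that $\max(q,q')\le r$, that the density is piecewise constant, and that a weak elliptic transmission problem is solvable. We show that $\mathcal R$-boundedness is equivalent to $L^q$-boundedness of the weighted Helmholtz projection. This holds for all $1<q<\infty$ when the geometry is $C^1$ and the coefficients are piecewise uniformly continuous. For the velocity, it holds when $|1/q-1/2|<1/N$, the geometry is Lipschitz and the viscosity is merely measurable. In the $C^1$ case no elliptic hypothesis is needed in $L^2\cap L^q$ or $L^2+L^q$. We also obtain the full conclusion of Maryani and Saito for $1<q\le r$ and variable density.

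## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a domain with boundary $\Gamma_+\cup\Gamma_-$ and an interface $\Gamma$. Put $\dot\Omega=\Omega\setminus\Gamma$, $Du=\nabla u+(\nabla u)^T$ and $\mathbf T=\mu Du-pI$. We study
$$
\begin{gathered}
\lambda u-\rho^{-1}\operatorname{Div}\mathbf T=f,\quad \operatorname{div}u=g\quad\text{in }\dot\Omega,\\
[\![\mathbf Tn]\!]=[\![h]\!],\quad [\![u]\!]=0\ \text{ on }\Gamma,\qquad \mathbf Tn_+=k\ \text{ on }\Gamma_+,\qquad u=0\ \text{ on }\Gamma_-,
\end{gathered}\tag{1}
$$
for $\lambda\in\Sigma_{\vartheta,\lambda_0}=\{|\arg\lambda|\le\pi-\vartheta,\ |\lambda|\ge\lambda_0\}$, where $0<\vartheta<\pi/2$.

Let $W^1_{s,\Gamma_+}$ consist of the functions in $W^1_s(\Omega)$ that vanish on $\Gamma_+$. Let $\mathcal G_s$ be the closure of $\nabla W^1_{s,\Gamma_+}$ in $L^s$, and $\mathcal W^1_s$ the corresponding space of potentials vanishing on $\Gamma_+$. The essential assumption of [MS] is:

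**(B$_q$)** For $s\in\{q,q'\}$ and $f\in L^s$ there is a unique $Q_sf\in\mathcal G_s$ with $\rho^{-1}Q_sf-f\perp\mathcal G_{s'}$, and $\|Q_sf\|_s\lesssim\|f\|_s$.

The operator $Q=Q_2$ always exists and is symmetric, and $I-\rho^{-1}Q$ is the weighted Helmholtz projection. We use the following condition, which is symmetric in $q$ and $q'$:

**(H$_q$)** $\|Qf\|_q\lesssim\|f\|_q$ for $f\in L^2\cap L^q$.

A pair $(g,\mathfrak g)$ is *compatible* if $\int_\Omega(g\chi+\mathfrak g\cdot\nabla\chi)=0$ for all $\chi\in C_c^\infty(\mathbb R^N\setminus\Gamma_+)$.

### 1.1. Previous results

Maryani and Saito [MS, Theorem 1.6], following Shibata [Sh], assume that $\Omega$ and the two phases $\Omega_\pm$ are uniform $W_r^{2-1/r}$ domains, with $r>N$. On each phase, $\rho$ is constant and $\mu$ is uniformly locally $W^1_r$. They further assume (B$_q$) and $\max(q,q')\le r$.

To state their conclusion, put
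$$F_\lambda=(f,\nabla g,\lambda^{1/2}g,\lambda\mathfrak g,g,\nabla h,\lambda^{1/2}h,h,\nabla k,\lambda^{1/2}k,k).$$
Let $\mathcal X_q$ be the product space for these eleven entries, regarded as independent variables. The entries $g,h,k$ are measured in $W^1_q$ on the phases, and the others in $L^q$.

**(MS)** For every $\vartheta$ there are $\lambda_0$ and holomorphic families $\mathbf A(\lambda):\mathcal X_q\to W^2_q(\dot\Omega)$ and $\mathbf P(\lambda):\mathcal X_q\to W^1_q(\dot\Omega)+\mathcal W^1_q$ on $\Sigma_{\vartheta,\lambda_0}$ such that:

- $(\mathbf A(\lambda)F_\lambda,\mathbf P(\lambda)F_\lambda)$ solves (1) whenever $(g,\mathfrak g)$ is compatible;
- $(\lambda\partial_\lambda)^l(\nabla^2\mathbf A,\lambda^{1/2}\nabla\mathbf A,\lambda\mathbf A,\nabla\mathbf P)$ is $\mathcal R$-bounded from $\mathcal X_q$ to $L^q$ for $l=0,1$;
- every homogeneous solution in these spaces with $u\perp\mathcal G_{q'}$ has $u=0$.

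This theorem is the linear basis of [SSZ], and (B$_q$) is verified in further geometries in [SZ]. I know of no extension to $C^1$ or Lipschitz interfaces.

More is known for one fluid with the no-slip condition.

- In uniformly $C^3$ domains, the Helmholtz decomposition implies maximal regularity [GHHS]. In uniformly $C^{1,1}$ domains there is an unconditional theory [FKS] in the spaces $\tilde L^q=L^2\cap L^q$ ($q\ge2$) and $\tilde L^q=L^2+L^q$ ($q<2$).
- For bounded $C^1$ domains, resolvent estimates for all $q$ are due to Geng and Shen [GS], and $\mathcal R$-boundedness to Liang [Li].
- For bounded Lipschitz domains with $N\ge3$, the range $|1/q-1/2|<1/(2N)+\gamma$, with $\gamma=\gamma(\Omega)>0$, is due to Shen [S12] and to Kunstmann and Weis [KW]. Shen [S26] extends it for solenoidal forces when $N=3$, proves that (H$_q$) is necessary for arbitrary forces, and records the range of [S12] as the best known for $N\ge4$.
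- For measurable viscosity on $\mathbb R^N$, Tolksdorf [To] obtained the range $|1/q-1/2|<1/N$, and Haardt [Ha] a slightly larger one.

### 1.2. New results

We use three increasingly strong hypotheses. Any of $\Gamma,\Gamma_\pm$ may be empty. A function is *uniformly continuous off $\Gamma$* if it oscillates by at most $\varpi(l)$ along every path of length at most $l$ in $\dot\Omega$, where $\varpi$ is nondecreasing and $\varpi(0+)=0$.

**(L)** $\Omega$ is uniformly Lipschitz and $\operatorname{dist}(\Gamma_+,\Gamma_-)>0$. The functions $\rho,\mu$ are measurable and lie between positive constants, and $\rho$ is uniformly continuous off $\Gamma$. The set $\Gamma$ is closed, and
$$|\{y\in B(x,t):\operatorname{dist}(y,\Gamma)<\delta t\}|\lesssim\delta t^N\qquad(x\in\mathbb R^N,\ 0<\delta,t\le1).$$

Thus $\Gamma$ may be a finite union of uniformly Lipschitz hypersurfaces that cross each other and meet $\partial\Omega$.

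**(C)** In addition, $\Gamma\subset\Omega$, and $\Gamma,\Gamma_+,\Gamma_-$ are uniformly $C^1$ hypersurfaces at positive mutual distances. (In balls of a fixed radius they are graphs with equicontinuous gradients.) Also $\mu$ is uniformly continuous off $\Gamma$.

**(W$_r$)** In addition, $\Gamma$ divides $\Omega$ into uniform $W_r^{2-1/r}$ domains $\Omega_\pm$ with boundaries $\Gamma\cup\Gamma_\pm$, where $N<r<\infty$, and $\sup_x\|\nabla\mu\|_{L^r(\dot\Omega\cap B(x,1))}<\infty$.

The setting of [MS] satisfies (W$_r$).

Under (L) or (C), second derivatives need not be in $L^q$, so we use the weak formulation. Let $V=\{u\in W^1_2(\Omega)^N:u|_{\Gamma_-}=0\}$ and $V_\sigma=\{u\in V:\operatorname{div}u=0\}$. We seek $u\in V$ with
$$
\operatorname{div}u=g,\qquad \int_\Omega(\lambda\rho u\cdot\varphi+\mu Du:\nabla\varphi)=\int_\Omega(F\cdot\varphi+H:\nabla\varphi)\quad(\varphi\in V_\sigma).\tag{2}
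$$
Surface forces are included in $(F,H)$ by Gauss's theorem; see Section 7.

In Section 2 we construct a holomorphic family $\mathcal U(\lambda):L^2\to V$ such that
$$u=\mathcal U(\lambda)(F,\lambda^{1/2}H,\lambda^{1/2}g,\lambda\mathfrak g)$$
is the unique solution of (2) for compatible $(g,\mathfrak g)$. Put $R(\lambda)F=\mathcal U(\lambda)(F,0,0,0)$.

For a finite family $(f_j)$ write $[f]_E=\|(\sum_j|f_j|^2)^{1/2}\|_E$ and $[f]_s=[f]_{L^s}$. We call $T(\lambda)$ *$\mathcal R$-bounded on $E$* if for every $\vartheta$ there is $\lambda_0$ such that
$$[T(\lambda_j)f_j]_E\lesssim[f_j]_E\qquad(\lambda_j\in\Sigma_{\vartheta,\lambda_0},\ f_j\in L^2\cap E).$$
For $E=L^q$ or $\tilde L^q$ this is the usual notion, by Khintchine's inequality. The operators then extend to $E$ and remain holomorphic. Cauchy's formula on a larger sector gives the same bound for $\lambda\partial_\lambda T(\lambda)$.

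**Theorem 1.** *Assume (L) and $|1/q-1/2|<1/N$. The following are equivalent:*

1. *(H$_q$) holds;*
2. *$\lambda R(\lambda)$ is uniformly bounded on $L^q$ along some real sequence $\lambda\to+\infty$;*
3. *$\lambda R(\lambda)$ is $\mathcal R$-bounded on $L^q$.*

*If they hold and $q\ge2$, then $\lambda\mathcal U(\lambda)$ is $\mathcal R$-bounded on $L^q$.*

**Theorem 2.** *Assume (C) and $1<q<\infty$.*

*(a) Conditions 1–3 are equivalent to each other and to the $\mathcal R$-boundedness of $(\lambda\mathcal U,\lambda^{1/2}\nabla\mathcal U)$ on $L^q$. They follow from (B$_q$).*

*(b) Without any elliptic hypothesis, $(\lambda\mathcal U,\lambda^{1/2}\nabla\mathcal U)$ is $\mathcal R$-bounded on $\tilde L^q$. In particular, it is $\mathcal R$-bounded on $L^q$ if $\Omega$ is bounded.*

**Theorem 3.** *Assume (W$_r$), (B$_q$) and $1<q\le r$. Then (MS) holds.*

Theorem 3 contains the main theorem of [MS]. It removes the restriction $q'\le r$ and allows variable density. The method also gives a new result for one fluid.

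**Corollary 4.** *Let $\Omega$ be a bounded Lipschitz domain, $N\ge3$, $\Gamma=\Gamma_+=\emptyset$ and $\rho=\mu=1$. There is $\gamma>0$ such that $\{\lambda R(\lambda):\lambda\ne0,\ |\arg\lambda|\le\pi-\vartheta\}$ is $\mathcal R$-bounded on $L^q$ for every $\vartheta$, provided*
$$\Big|\frac1q-\frac12\Big|<\min\Big\{\frac16,\frac3{2N}\Big\}+\gamma .$$

This improves [S12, KW] for every $N\ge4$. For $N\le9$ and arbitrary forces, the range is sharp in the class of Lipschitz domains, because (H$_q$) can fail for each $q\notin[3/2,3]$ [FMM, S26].

By Weis's theorem [We], these bounds yield the corresponding maximal regularity estimates. As in [MS], Theorems 1–3 concern large $|\lambda|$ only.

**Method.** We separate the scales above and below $|\lambda|^{-1/2}$. Large scales are controlled by a weighted energy estimate, in which we test with an approximation to the solenoidal part of $w\bar u$. Testing with a Hodge component of a weighted field is an idea of Iwaniec and Sbordone [IS]. Small scales need only stationary regularity.

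## 2. Tools

Assume (L). Functions on $\Omega$ are extended by zero after any differentiation, and dot products are bilinear. Let $M$ be the Hardy–Littlewood maximal operator, and put
$$A^s_tf(x)=\Big(\frac1{|B(x,t)|}\int_{B(x,t)}|f|^s\Big)^{1/s},\qquad A_t=A_t^2 .$$
We use the Fefferman–Stein inequality $[Mf]_s\lesssim[f]_s$ and Rubio de Francia extrapolation [Gr].

For arbitrary radii $t_j$ and $2\le q<m<\infty$,
$$[A_{t_j}f_j]_q\lesssim[f_j]_q\lesssim[A^m_{t_j}f_j]_q.\tag{3}$$
To see this, pair the squares with $0\le w\in L^{(q/2)'}$ and use
$$\int(A_tf)^2w\le\int|f|^2Mw,\qquad \int|f|^2w\le\int(A_t^mf)^2\,(M(w^a))^{1/a},$$
where $a=(m/2)'<(q/2)'$.

### 2.1. Local right inverses of the divergence

**Lemma 5.** *There are $t_0\in(0,1]$ and $\kappa\ge2$ with the following property. For each $B=B(x,t)$ with $x\in\overline\Omega$ and $t\le t_0$, there are $\beta_B\in C_c^\infty(\kappa B)$ and a linear map $\mathcal B_B:L^s(\Omega\cap B)\to W^1_s(\Omega)^N$, $1<s<\infty$, such that:*

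- *$|\beta_B|+t|\nabla\beta_B|\lesssim t^{-N}$, and $\beta_B=0$ in $\Omega$ if $B$ meets $\Gamma_+$;*
- *$\mathcal B_Bf$ vanishes on $\Gamma_-$ and outside $\kappa B$, and $\operatorname{div}\mathcal B_Bf=f-\beta_B\int f$ in $\Omega$;*
- *$|\mathcal B_Bf(y)|\lesssim\int|f(z)||y-z|^{1-N}dz$;*
- *$t^{-1}\mathcal B_B$ and $\nabla\mathcal B_B$ are bounded, uniformly in $B$, on $L^s$ and on $L^2(w)$ for Muckenhoupt $A_2$ weights $w$.*

*Proof.* We choose a domain $U$ with $\Omega\cap B\subset U\subset\kappa B$ that is star-shaped with respect to a ball $B_0$ of radius $t$.

If $B\subset\Omega$, take $U=B_0=B$. Otherwise use graph coordinates $\{y_N>\psi(y')\}$ centred at a point of $B\cap\partial\Omega$, and put $T=5\operatorname{Lip}\psi+5$. If the point lies on $\Gamma_-$, take
$$U=\{|y'|<2t,\ \psi(y')<y_N<Tt\},\qquad B_0=B((T-2)te_N,t).$$
If it lies on $\Gamma_+$, take $U=B(0,Tt)$ and $B_0=B(-(T-2)te_N,t)$. In this case $B_0$ misses $\Omega$ and $U$ misses $\Gamma_-$.

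Let $\beta_B$ be a fixed radial bump of integral one, rescaled to $B_0$. Let $\mathcal B_B$ be the associated Bogovskiĭ operator. It maps $L^s(U)$ into $W^1_{s,0}(U)$ and satisfies the stated identity and kernel bound. Up to translation and dilation it is one fixed operator, which is locally pseudodifferential of order $-1$ [CM]. The last assertion therefore follows from Calderón–Zygmund theory. ∎

Write $\mathcal B'_B$ for the operator obtained by interchanging $\Gamma_+$ and $\Gamma_-$. For $b\ge0$ put
$$J_tb(y)=t^{-1}\int_{B(y,2\kappa t)}b(z)|y-z|^{1-N}dz .$$
By Young's inequality, if $0\le1/s-1/m<1/N$, then
$$J_t:L^s\to L^m,\qquad A^m_t(J_tb)\lesssim A^s_{Ct}b.\tag{4}$$
Splitting the integral at $|y-z|=\tau t$ gives
$$J_tb\lesssim\tau Mb+\tau^{1-N}A_{Ct}b\qquad(0<\tau<1).\tag{5}$$

Let $\theta\in W^1_{2,\rm loc}(\overline\Omega)$ vanish on $\Gamma_+$, and put $\theta_B=\int_\Omega\theta\beta_B$. Then $\int(\theta-\theta_B)f=-\int\nabla\theta\cdot\mathcal B_Bf$. This gives the first inequality in
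$$|\theta-\theta_B|\lesssim tJ_t|\nabla\theta|\ \text{ on }\Omega\cap B,\qquad |u|\lesssim J_t(|u|+t|\nabla u|)\ \text{ on }\Omega.\tag{6}$$
The second holds for all $u\in W^1_2(\Omega)$. It follows from the first on treating the whole boundary as $\Gamma_-$.

### 2.2. Lifting the divergence

For $t\le t_0$ choose balls $B_i=B(x_i,t)$ whose centres form a maximal $t/8$-separated subset of $\overline\Omega$. Choose $\zeta_i\in C_c^\infty(\frac12B_i)$ with $\sum\zeta_i=1$ on $\overline\Omega$ and $|\nabla^l\zeta_i|\lesssim t^{-l}$. For an arbitrary pair $(g,\mathfrak g)$ define
$$\mathcal L_t(g,\mathfrak g)=\sum_i\mathcal B_{B_i}(\zeta_ig+\mathfrak g\cdot\nabla\zeta_i),\qquad \mathcal N_t(g,\mathfrak g)=\sum_i\beta_{B_i}\int_\Omega(\zeta_ig+\mathfrak g\cdot\nabla\zeta_i).$$
Then $\mathcal L_t$ vanishes on $\Gamma_-$, and in $\Omega$
$$\operatorname{div}\mathcal L_t=g-\mathcal N_t,\qquad|\mathcal N_t|+t|\nabla\mathcal N_t|\lesssim M(|g|+|\mathfrak g|/t).\tag{7}$$
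For compatible pairs, $\mathcal N_t=0$ in $\Omega$.

Define $\Lambda_t(\mathfrak g,tg)=(\mathcal L_t,t\nabla\mathcal L_t)$. By Lemma 5 and bounded overlap, $\Lambda_t$ is bounded on $L^2(w)$, uniformly in $t$, for every $A_2$ weight. By extrapolation and duality, the families $\{\Lambda_t\}$ and $\{\Lambda_t^T\}$ are $\mathcal R$-bounded on every $L^s$. They are also local:
$$A_{t'}(\Lambda_tf)\lesssim A_{t'+Ct}f,\qquad A_{t'}(\Lambda_t^Tf)\lesssim A_{t'+Ct}f\qquad(t'\ge t).\tag{8}$$

**Lemma 6.** *(a) $V_\sigma$ is dense in $\mathcal G_2^\perp$.*

*(b) Let $a,K\in L^2$, and suppose $\ell(\varphi)=\int a\cdot\varphi+t\int K:\nabla\varphi$ vanishes on $V_\sigma$. Put $(G,\pi)=\Lambda_t^T(a,K)$. Then $G\in\mathcal G_2$ and*
$$\ell(\varphi)=\int G\cdot\varphi+t\int\pi\operatorname{div}\varphi\qquad(\varphi\in V).$$

*Proof.* (a) Gauss's theorem gives $V_\sigma\subset\mathcal G_2^\perp$. Let $X\in\mathcal G_2^\perp$ and $v_0\in C_c^\infty(\Omega)$. Then $v=v_0+\mathcal L_t(-\operatorname{div}v_0,X-v_0)$ lies in $V_\sigma$, and
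$$\|v-X\|_2\lesssim\|X-v_0\|_2+t\|\nabla v_0\|_2.$$
Choose $v_0$ first and then $t$.

(b) Since $\varphi-\mathcal L_t(\operatorname{div}\varphi,\varphi)\in V_\sigma$, we have $\ell(\varphi)=\ell(\mathcal L_t(\operatorname{div}\varphi,\varphi))$. This is the stated identity. It shows that $G\perp V_\sigma$, so $G\in\mathcal G_2$ by (a). ∎

### 2.3. The solution operators

Put $\varepsilon=|\lambda|^{-1/2}\le t_0$ and $\omega=\lambda/|\lambda|$. On the sector, $|\omega a+b|\gtrsim a+b$ for $a,b\ge0$. Korn's inequality $\|\nabla v\|_2\lesssim\|Dv\|_2+\|v\|_2$ and the Lax–Milgram lemma give, for $F,H\in L^2$, a unique $u\in V_\sigma$ with
$$\ell(\varphi):=\int(\omega\rho u-F)\cdot\varphi+\varepsilon\int(\varepsilon\mu Du-H):\nabla\varphi=0\qquad(\varphi\in V_\sigma).\tag{9}$$
For this normalized problem we write
$$T_\lambda(F,H)=(u,\varepsilon\nabla u),\qquad e=|u|+\varepsilon|\nabla u|,\qquad d=|F|+|H|.$$
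The operators $T_\lambda$ are uniformly bounded on $L^2$ and equal their own transposes.

Next we make the lifting holomorphic in $\lambda$. Let $t_m=2^{-m}t_0$ and $c(z)=(1-z^2(1+z)^{-2})^2$. Put
$$c_0(\lambda)=c(t_0^2\lambda),\qquad c_m(\lambda)=c(t_m^2\lambda)-c(t_{m-1}^2\lambda)\quad(m\ge1).$$
Then $\sum_mc_m=1$. With $z_m=t_m^2|\lambda|$ we have $|c_m|\lesssim\min(z_m,z_m^{-1})^2$, and hence
$$\sum_m|c_m(\lambda)|\max(z_m,z_m^{-1})\lesssim1.\tag{10}$$

Set $u_1=\sum_mc_m(\lambda)\mathcal L_{t_m}(g,\mathfrak g)$. Since $\mathcal R$-boundedness passes to absolutely convex hulls, (10) shows that
$$(\lambda^{1/2}g,\lambda\mathfrak g)\mapsto(\lambda u_1,\lambda^{1/2}\nabla u_1)$$
is $\mathcal R$-bounded on every $L^s$.

Define $\mathcal U(\lambda)(F,\lambda^{1/2}H,\lambda^{1/2}g,\lambda\mathfrak g)=u_0+u_1$, where $u_0\in V_\sigma$ solves (2) with zero divergence and forces $F-\lambda\rho u_1$ and $H-\mu Du_1$. This family is holomorphic, and
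$$(|\lambda|u_0,|\lambda|^{1/2}\nabla u_0)=T_\lambda\big(F-\lambda\rho u_1,\ |\lambda|^{1/2}(H-\mu Du_1)\big).$$
It therefore suffices to estimate $T_\lambda$.

## 3. Approximating potential flows

**Lemma 7.** *For every $\eta>0$ there are $\delta\in(0,\eta)$ and $L_0>0$ such that the following holds for $L\le L_0$ and $\varepsilon=\delta^2L$. Let $\rho X\in\mathcal G_2$ and $g\in L^2$, with $(g,X)$ compatible. Then there is $v\in V$ with $\operatorname{div}v=g$ and*
$$A_L(|v-X|+\varepsilon|\nabla v|)\le\eta\,(MX+L\,A_{CL}g)\quad\text{on }\mathbb R^N.$$
*The constant $C$ does not depend on $\eta$.*

*Proof.* Write $\rho X=\nabla\theta$ and $a=MX+LA_{CL}g$. Implicit constants are independent of $\delta$ and $L$.

*Step 1: a Meyers estimate.* We claim that, for some $m>2$,
$$A^m_{3L}X\lesssim a.\tag{11}$$
Fix $x$. We may assume that $B(x,3L)$ contains a point $x'\in\Omega$, and we put $B=B(x',9L)$. On $\Omega\cap B$,
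$$g=\operatorname{div}U+g_0,\qquad U=\mathcal B_B(1_Bg),\quad g_0=\beta_B\int_Bg.$$
By (4), the function $b=|U|+L|g_0|$ satisfies $A_{6L}^{m_0}b(x)\lesssim LA_{CL}g(x)$ for some $m_0>2$.

Let $B'=B(z,t)$ with $z\in\overline\Omega$ and $CB'\subset B$. Test the compatibility identity with $\zeta^2\,\overline{(\theta-\theta_{2B'})}$, where $\zeta$ is a cutoff between $B'$ and $2B'$. This function vanishes on $\Gamma_+$. The resulting Caccioppoli inequality, together with (6) and (4), gives
$$A_tX(z)\lesssim A^s_{Ct}X(z)+A_{2t}b(z),\qquad s=\frac{2N}{N+1}<2.$$
Every ball meeting $\Omega$ lies in a ball of twice its radius centred in $\Omega$. So the inequality holds for all centres, after enlarging the balls on the right.

Gehring's lemma now raises the exponent on the left to some $m\in(2,m_0]$. The standard self-improvement of reverse Hölder inequalities lowers the exponent of $X$ on the right to $1$; see [Gi, Chapter 6] for both facts. Thus $A^m_{3L}X(x)\lesssim A^1_{6L}X(x)+A^m_{6L}b(x)$, which proves (11).

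*Step 2: smoothing.* Let $\delta\le1/6$, $t=\delta L$ and $\Xi=\Gamma\cup\partial\Omega$. Put
$$O=\{y\in\Omega:\operatorname{dist}(y,\Xi)>2t\},\qquad v_0=(1_OX)*j_t,$$
where $j_t$ is a radial mollifier supported in $B(0,t)$. Then $v_0\in V$ vanishes near $\partial\Omega$, and $\varepsilon|\nabla v_0|\lesssim\delta A_tX$.

Suppose $y\in\Omega$ and $\operatorname{dist}(y,\Xi)>4t$. Let $\theta_0$ be harmonic in $B(y,4t)$ with the boundary values of $\theta$, and put $Y=\rho(y)^{-1}\nabla\theta_0$. Testing $\operatorname{div}X=g$ with $\overline{\theta-\theta_0}$ gives
$$A_{4t}(X-Y)(y)\lesssim\varpi(L)A_{4t}X(y)+tA_{4t}g(y).$$
By the mean value property, $X-v_0=(X-Y)-(X-Y)*j_t$ on $B(y,t)$.

If $\operatorname{dist}(y,\Xi)\le4t$, then $B(y,2t)$ lies in $\Xi_t=\{\operatorname{dist}(\cdot,\Xi)<6t\}$. For all remaining $y$, both $X$ and $v_0$ vanish on $B(y,t)$. Hence, everywhere,
$$A_t(X-v_0)\lesssim\varpi(L)A_{4t}X+tA_{4t}g+A_{2t}(1_{\Xi_t}X).$$
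Square this and integrate over $B(x,2L+t)$. Since $|\Xi_t\cap B(x,3L)|\lesssim\delta L^N$, Hölder's inequality and (11) give
$$A_{2L}(|X-v_0|+\varepsilon|\nabla v_0|)\lesssim\big(\varpi(L)+\delta^{1/2-1/m}\big)\,a.$$

*Step 3: correcting the divergence.* The pair $(g-\operatorname{div}v_0,X-v_0)$ is compatible. Therefore
$$v=v_0+\mathcal L_\varepsilon(g-\operatorname{div}v_0,X-v_0)$$
belongs to $V$ and has divergence $g$. For small $\delta$, (8) gives
$$A_L(|v-X|+\varepsilon|\nabla v|)\lesssim A_{2L}(|X-v_0|+\varepsilon|\nabla v_0|+\varepsilon|g|)\lesssim\big(\varpi(L)+\delta^{1/2-1/m}\big)a.$$
Choose $\delta$ and $L_0$ small. ∎

## 4. Large scales and Theorem 1

Consider finitely many problems (9), with parameters $\lambda_j$ and data in $L^2\cap L^q$.

**Proposition 8.** *Assume (L) and $2<q<\infty$. Let $E=L^q$ or $E=L^2\cap L^q$, and suppose $\|Qf\|_E\lesssim\|f\|_E$ for $f\in L^2\cap L^q$. Then there is $\lambda_0$ such that, for $\lambda_j\in\Sigma_{\vartheta,\lambda_0}$ and each fixed $C_1$,*
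$$[A_{C_1\varepsilon_j}e_j]_q\lesssim[d_j]_E.$$

*Proof.* Let $\eta$ be small, and take $\delta,L_0$ from Lemma 7. Put $L_j=\varepsilon_j/\delta^2$, which is at most $L_0$ when $\lambda_0$ is large. Until $\eta$ is fixed at the end, constants are independent of $\eta$. Define
$$K_j(x)=L_j^{-N}\exp(-|x|/L_j),\qquad S=[(K_j*e_j^2)^{1/2}]_q,\qquad\mathsf D=[d]_E .$$
The number $S$ is finite, because $e_j^2\in L^1$ and $K_j\in L^{q/2}$.

Take $w_0\ge0$ of norm one in $L^{(q/2)'}$, and put $w_j=K_j*w_0$. These weights are positive and bounded, and
$$|\nabla w_j|\le w_j/L_j,\qquad w_j\lesssim Mw_0,\qquad S^2=\sup_{w_0}\sum_j\int w_je_j^2.$$

Fix $j$ and drop the index. Put
$$\psi=w\bar u\in V,\qquad g=\operatorname{div}\psi=\bar u\cdot\nabla w,\qquad X=\rho^{-1}Q\psi.$$
The pair $(g,X)$ is compatible. Let $v$ be given by Lemma 7, and put $\xi=|v-X|+\varepsilon|\nabla v|$.

Since $\psi-v\in V_\sigma$, we have $\ell(\psi)=\ell(v)$. The key cancellation is
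$$\int\rho u\cdot X=\int u\cdot Q\psi=0.$$
It gives $|\ell(v)|\lesssim\int d|X|+\int(e+d)\xi$. On the other hand,
$$\ell(\psi)=\omega\int\rho w|u|^2+\frac{\varepsilon^2}2\int\mu w|Du|^2+O\Big(\delta^2\int we^2+\int wde\Big).$$
Apply Korn's inequality to $w^{1/2}u$ and use the sector condition. For small $\eta$ we obtain
$$\int we^2\lesssim\int wd^2+\int d|X|+\int(e+d)\xi.\tag{12}$$

The weight $w$ is comparable to $w(x)$ on $B(x,CL)$, so $LA_{CL}g\lesssim w\,(K*e^2)^{1/2}$. Fubini's theorem, the Cauchy–Schwarz inequality and Lemma 7 give
$$\int(e+d)\xi\le\int A_L(e+d)\,A_L\xi\lesssim\eta\int A_L(e+d)\,MX+\eta\int w\,K*(e^2+d^2).\tag{13}$$

We now sum over $j$. By Khintchine's inequality, $Q$ is bounded on $E(\ell^2)$. By symmetry it is bounded on $E'(\ell^2)$, where $E'=L^{q'}$ or $L^2+L^{q'}$. The Fefferman–Stein inequality holds in both spaces. Hence, by Hölder's inequality,
$$[MX]_{E'}\lesssim[\psi]_{q'}\lesssim\|Mw_0\|_{(q/2)'}^{1/2}\Big(\sum_j\int w_j|u_j|^2\Big)^{1/2}\lesssim S.$$
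By (3) and the $L^2$ bound for $T_\lambda$, we have $[A_{L_j}(e_j+d_j)]_E\lesssim S+\mathsf D$. Finally, $w_j\lesssim Mw_0$ and $K_j*w_j\lesssim MMw_0$ give
$$\sum_j\int w_jd_j^2\lesssim\mathsf D^2,\qquad\sum_j\int w_j\,K_j*(e_j^2+d_j^2)\lesssim S^2+\mathsf D^2.$$

Insert these bounds in (12) and (13), and take the supremum over $w_0$:
$$S^2\lesssim\mathsf D^2+\mathsf DS+\eta(S+\mathsf D)^2.$$
Fixing $\eta$ small yields $S\lesssim\mathsf D$. Now $\delta$ is fixed, so $(A_{C_1\varepsilon_j}e_j)^2\lesssim K_j*e_j^2$. ∎

**Proof of Theorem 1.** Clearly 3 implies 2.

Assume 2. As $\lambda\to+\infty$, $\lambda R(\lambda)(\rho f)$ converges in $L^2$ to the orthogonal projection of $f$ in $L^2(\rho\,dx)$ onto the closure of $V_\sigma$. This is the spectral theorem for the nonnegative form $\int\mu Du:\nabla\bar u$. By Lemma 6(a), the projection is $f-\rho^{-1}Qf$. Fatou's lemma gives (H$_q$). This implication holds for every $q$; compare [S26, Appendix B].

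Assume 1. The case $q=2$ is the energy estimate. If $q>2$, choose $m>q$ with $1/2-1/m<1/N$. By (6) and (4), $A^m_\varepsilon u\lesssim A_{C\varepsilon}e$. Then (3) and Proposition 8 give $[u]_q\lesssim[d]_q$. By Section 2.3, $\lambda\mathcal U(\lambda)$ is $\mathcal R$-bounded on $L^q$. If $q<2$, condition 3 follows by duality, since $R(\lambda)^T=R(\lambda)$. ∎

## 5. Stationary regularity

The estimates in this section are of classical type. We include proofs to cover all three boundary conditions and the full range $s\le r$.

There are three flat models. In the first, $\mathbb H=\mathbb R^N$ and $\mu_0$ is constant on each side of $\{x_N=0\}$. In the other two, $\mathbb H=\mathbb R^N_+$ and $\mu_0$ is constant, with or without the Dirichlet condition. Let $\dot V$ consist of the fields with gradient in $L^2(\mathbb H)$, with zero trace in the Dirichlet case.

Korn's inequality and the surjectivity of $\operatorname{div}:\dot V\to L^2$ show that
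$$\int(\mu_0Dv-\pi I):\nabla\varphi=\int H:\nabla\varphi\quad(\varphi\in\dot V),\qquad\operatorname{div}v=g$$
defines a bounded symmetric operator $\mathcal S(H,g)=Z:=(\nabla v,-\pi)$ on $L^2$.

**Lemma 9.** *For $1<s<\infty$, $\mathcal S$ is bounded on $L^s(\mathbb H)$ and on $W^1_s(\mathbb H\setminus\{x_N=0\})$.*

*Proof.* Off the hyperplane, $\partial_NZ$ is a linear combination, with piecewise constant coefficients, of $\nabla(H,g)$ and tangential derivatives of $Z$. Indeed, the divergence equation gives $\partial_N^2v_N$. The last momentum equation then gives $\partial_N\pi$, and the other equations give the remaining components of $\partial_N^2v$.

Suppose the data vanish on $9B$. Apply the $L^2$ bound repeatedly to tangential difference quotients of $(\zeta(v-c),\zeta\pi)$. Here $\zeta$ is a cutoff and $c$ is the constant in Poincaré's inequality, with $c=0$ at a Dirichlet boundary. This bounds all tangential derivatives of $Z$ locally in $L^2$, and hence all derivatives on either side of the hyperplane. By Sobolev's inequality and scaling,
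$$\sup_B|Z|\lesssim\Big(|8B|^{-1}\int_{8B}|Z|^2\Big)^{1/2}.$$
An $L^2$-bounded operator with this property is bounded on $L^s$ for $2<s<\infty$ [S05, Theorem 3.1]. Symmetry gives $1<s<2$.

Finally, $\mathcal S$ commutes with tangential translations. Together with the first paragraph, this gives the $W^1_s$ bound. ∎

**Lemma 10.** *Assume (C) and $1<s<\infty$. There is $t_1>0$ with the following property. Suppose $v,\pi,H,g$ vanish outside a ball of radius $t_1$, that $v=0$ on $\Gamma_-$, and that*
$$\operatorname{div}v=g,\qquad\int(\mu Dv-\pi I):\nabla\varphi=\int H:\nabla\varphi\tag{14}$$
*for all compactly supported Lipschitz $\varphi$ vanishing on $\Gamma_-$.*

*(a) If $s\ge2$, $(v,\pi)\in W^1_2\times L^2$ and $H,g\in L^s$, then $\|\nabla v\|_s\lesssim\|(H,g)\|_s$.*

*(b) If (W$_r$) holds, $s\le r$, $(v,\pi)\in W^1_s\times L^s$ and $H,g\in W^1_s(\dot\Omega)$, then*
$$\|(\nabla v,\pi)\|_{W^1_s(\dot\Omega)}\lesssim\|(H,g)\|_{W^1_s(\dot\Omega)}.$$

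*Part (a) also holds for the scalar equation $\int\rho^{-1}\nabla\theta\cdot\nabla\chi=\int f\cdot\nabla\chi$, where $\theta$ and $\chi$ vanish on $\Gamma_+$.*

*Proof.* A small ball meets at most one of the three surfaces. Rotate, dilate the ball to unit size, flatten the surface if there is one, and freeze $\mu$ on each side. The transformed pair $Z$ solves a flat problem with data $Y+\mathcal EZ$. Here $Y$ consists of the transformed data, and $\mathcal E$ is multiplication by a matrix function, which we cut off outside a fixed ball. Thus
$$Z=\mathcal S(Y+\mathcal EZ).\tag{15}$$
For $Z\in L^2$ this is uniqueness. For compactly supported $Z\in L^s$, let $Y'$ be smooth and compactly supported, so that $\mathcal SY'\in L^{s'}$. Test each of the two problems with the velocity of the other. This gives $\langle Z,Y'\rangle=\langle Y+\mathcal EZ,\mathcal SY'\rangle$, which is (15).

(a) Flatten by $(x',x_N)\mapsto(x',x_N+\psi(x'))$, where $\psi$ is the graph function over the tangent plane. By (C), $\|\mathcal E\|_\infty\to0$ uniformly as $t_1\to0$. Hence the Neumann series for $(I-\mathcal{SE})^{-1}$ converges on both $L^2$ and $L^s$, and (15) gives the claim. The same argument, including Lemma 9 without the pressure, applies to the scalar equation.

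(b) By the trace theorem, a local graph function $\psi$ has an extension $\Psi\in W^2_r$ with $\Psi(x',0)=\psi(x')$ and $\partial_N\Psi(x',0)=0$. Flatten by $(x',x_N+\Psi(x))$. Precompose with a linear map preserving the half-spaces, chosen so that the differential at the base point is orthogonal.

After rotation and dilation, $\mathcal E$ has norm $O(t_1^{1-N/r})$ in $W^1_r$ on each side. For $s\le r$ and $r>N$, the Hölder and Sobolev inequalities give
$$\|ab\|_{W^1_s}\lesssim\|a\|_{W^1_r}\|b\|_{W^1_s}.\tag{16}$$
So the Neumann series converges on both $L^s$ and the piecewise $W^1_s$ space. By (16), the transformations of the data and of $\nabla v$ also preserve the latter space. ∎

**Localization.** Let $u=0$ on $\Gamma_-$, and suppose that $\mathbb T=\mu Du-\pi I-H$ satisfies
$$\int\mathbb T:\nabla\varphi=\int f\cdot\varphi\tag{17}$$
for the test fields of Lemma 10. Then $(\zeta_iu,\zeta_i\pi)$ satisfies (14) with the following data, supported in $\kappa B_i$:
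$$
\begin{aligned}
g_i&=\zeta_i\operatorname{div}u+u\cdot\nabla\zeta_i,\\
H_i&=\zeta_iH+\mu(u\otimes\nabla\zeta_i+\nabla\zeta_i\otimes u)-\mathcal B'_{B_i}(\zeta_if-\mathbb T\nabla\zeta_i).
\end{aligned}\tag{18}
$$
To check this, test (17) with $\zeta_i\varphi$. If $B_i$ misses $\Gamma_-$, constant $\varphi$ show that $\zeta_if-\mathbb T\nabla\zeta_i$ has integral zero. So in all cases $\mathcal B'_{B_i}$, applied componentwise, inverts the divergence on this field.

## 6. Small scales and Theorem 2

**Proposition 11.** *Assume (C) and $2<q<\infty$. For large $\lambda_0$, the solutions of (9) with data in $L^2\cap L^q$ satisfy*
$$[e]_q\lesssim[d]_q+[A_{C\varepsilon_j}e_j]_q.$$

*Proof.* For each $j$ apply Lemma 6(b) to (9) with $t=\varepsilon$. We obtain $G$ and $\pi$ such that $(\varepsilon u,\pi)$ satisfies (17) with $f=\varepsilon^{-1}(F-\omega\rho u+G)$. Put $b=e+d+|G|+|\pi|$. The properties of $\Lambda_\varepsilon^T$ give
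$$[b]_s\lesssim[e]_s+[d]_s,\qquad A_{C\varepsilon}b\lesssim A_{C'\varepsilon}(e+d).\tag{19}$$

Localize the $j$-th problem at scale $\varepsilon_j$, and put $v_{ij}=\varepsilon_j\zeta_{ij}u_j$. By (18), (6) and Lemma 5, its data satisfy
$$|H_{ij}|+|g_{ij}|\lesssim1_{\kappa B_{ij}}\,(d_j+J_{\varepsilon_j}b_j).$$

Fix $s\in[2,q]$ and a grid of cubes of diameter $t_1/2$. Group the pairs $(i,j)$ according to the cube containing the centre of $B_{ij}$. For large $\lambda_0$, all supports in one group lie in a single ball of radius $t_1$.

Equation (14) does not involve $\lambda$. We may therefore apply Lemma 10(a) to sums with random signs over a group. Khintchine's inequality gives
$$\int\Big(\sum_{\rm group}|\nabla v_{ij}|^2\Big)^{s/2}\lesssim\int\Big(\sum_{\rm group}|H_{ij}|^2+|g_{ij}|^2\Big)^{s/2}.$$
Sum over the groups. The groups have bounded overlap, and so do the balls $\kappa B_{ij}$ for each fixed $j$. Using (6) for $u_j$, we obtain
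$$[e]_s\lesssim[d]_s+[J_{\varepsilon_j}b_j]_s\tag{20}$$
whenever the right side is finite.

We know that $e_j\in L^2$. Applying (19), (4) and (20) finitely many times shows that $e_j\in L^q$. Now (20) with $s=q$, together with (5), (19) and (3), gives
$$[e]_q\le C\tau[e]_q+C_\tau\big([d]_q+[A_{C\varepsilon_j}e_j]_q\big).$$
Choose $\tau$ small and absorb the first term. ∎

**Lemma 12.** *Assume (C) and $2<q<\infty$. Then $Q$ is bounded on $L^2\cap L^q$. If (B$_q$) holds, then $Q=Q_s$ on $L^2\cap L^s$ for $s\in\{q,q'\}$.*

*Proof.* Let $f\in L^2\cap L^q$ and $\nabla\theta=Qf$. At a small fixed scale $t$, the function $\zeta_i(\theta-\theta_{B_i})$ vanishes on $\Gamma_+$. It solves the scalar equation of Lemma 10 with datum
$$\zeta_if+\rho^{-1}(\theta-\theta_{B_i})\nabla\zeta_i+\mathcal B_{B_i}\big((\rho^{-1}\nabla\theta-f)\cdot\nabla\zeta_i\big).$$
Using (6) and summing over $i$ gives
$$\|\nabla\theta\|_s\lesssim\|f\|_s+\|J_t(|f|+|\nabla\theta|)\|_s.$$
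Finitely many applications of (4), starting from $s=2$, prove the first assertion.

Next we show that $\nabla\theta\in\mathcal G_q$. Put $\mathcal I\theta=\sum_i\zeta_i\theta_{B_i}$, which vanishes on $\Gamma_+$. By (6),
$$|\theta-\mathcal I\theta|+|\nabla\mathcal I\theta|\lesssim J_t|\nabla\theta|.$$
Thus $\theta-\mathcal I\theta\in W^1_{q,\Gamma_+}$ and $\|\nabla\mathcal I\theta\|_2\lesssim\|\nabla\theta\|_2$.

If the supports of $\zeta_i$ and $\zeta_l$ meet in $\Omega$, then $|\Omega\cap B_i\cap B_l|\gtrsim1$. In that case (6) gives $|\theta_{B_i}-\theta_{B_l}|\lesssim\|\nabla\theta\|_2$. Hence $\|\nabla\mathcal I\theta\|_\infty\lesssim\|\nabla\theta\|_2$, and so $\|\nabla\mathcal I\theta\|_q\lesssim\|\nabla\theta\|_2$. This last bound holds for every element of $\mathcal W^1_2$.

Choose $\theta_n\in W^1_{2,\Gamma_+}$ with $\nabla\theta_n\to\nabla\theta$ in $L^2$. Then $\mathcal I\theta_n\in W^1_{q,\Gamma_+}$, and $\nabla\mathcal I\theta_n\to\nabla\mathcal I\theta$ in $L^q$. This proves $\nabla\theta\in\mathcal G_q$.

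Gradients of functions in $C_c^\infty(\mathbb R^N\setminus\Gamma_+)$ are dense in $\mathcal G_{q'}$. Uniqueness in (B$_q$) therefore gives $Qf=Q_qf$. The assertion for $q'$ follows from $Q_{q'}=Q_q^T$. ∎

**Proof of Theorem 2.** The case $q=2$ is the energy estimate. Let $q>2$. Under (H$_q$), Propositions 8 and 11 show that $T_\lambda$ is $\mathcal R$-bounded on $L^q$.

Without (H$_q$), Lemma 12 lets us apply Proposition 8 with $E=L^2\cap L^q$. Together with Proposition 11 and the $L^2$ bound, this shows that $T_\lambda$ is $\mathcal R$-bounded on $L^2\cap L^q$.

Since $T_\lambda^T=T_\lambda$, duality gives the corresponding statements for $q<2$. Section 2.3 transfers them to $\mathcal U$. The implication from condition 2 to (H$_q$) was proved in Section 4 for all $q$. Finally, (B$_q$) implies (H$_q$) by Lemma 12. ∎

## 7. Proof of Theorem 3

By Lemma 12, Theorem 2 applies at both $q$ and $q'$.

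*The data.* On each of $\Omega_\pm$, let $\mathrm{Ext}$ be Stein's extension operator, and put
$$\mathcal P_\lambda(a,b)=(\lambda-\Delta)^{-1}(\lambda^{1/2}\mathrm{Ext}\,a-\Delta\,\mathrm{Ext}\,b)\big|_{\Omega_\pm}.$$
Then $\mathcal P_\lambda(\lambda^{1/2}b,b)=b$. By the $\ell^2$-valued Mikhlin theorem, $(\lambda^{1/2}\mathcal P_\lambda,\nabla\mathcal P_\lambda)$ is $\mathcal R$-bounded from $L^q\times W^1_q$ to $L^q$.

For $(F_1,\dots,F_{11})\in\mathcal X_q$ put
$$f=F_1,\quad\mathfrak g=F_4/\lambda,\quad g=\mathcal P_\lambda(F_3,F_5),\quad h=\mathcal P_\lambda(F_7,F_8),\quad k=\mathcal P_\lambda(F_{10},F_{11}).$$
Applied to $F_\lambda$, this returns the original data.

Extend $n$ and $n_+$ to fields that are uniformly locally $W^1_r$ and are supported near $\Gamma$ and $\Gamma_+$, respectively [MS, §5.1]. On $\dot\Omega$ put
$$H=h\otimes n+k\otimes n_+,\qquad F=\rho f+\operatorname{Div}H.$$
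Gauss's theorem gives
$$\int(F\cdot\varphi+H:\nabla\varphi)=\int\rho f\cdot\varphi+\int_\Gamma[\![h]\!]\cdot\varphi+\int_{\Gamma_+}k\cdot\varphi.$$
By (16), the maps from $\mathcal X_q$ to $(F,\lambda^{1/2}H,\lambda^{1/2}g,\lambda\mathfrak g)\in L^q$ and to $(H,g)\in W^1_q(\dot\Omega)$ are holomorphic and $\mathcal R$-bounded.

*The velocity.* Let $u=\mathcal U(\lambda)(F,\lambda^{1/2}H,\lambda^{1/2}g,\lambda\mathfrak g)$. By Theorem 2, the map to $(\lambda u,\lambda^{1/2}\nabla u)\in L^q$ is $\mathcal R$-bounded. Moreover,
$$\operatorname{div}u=g-\sum_mc_m(\lambda)\mathcal N_{t_m}(g,\mathfrak g).$$
By (7), (10) and the Fefferman–Stein inequality, the map to $\operatorname{div}u\in W^1_q(\dot\Omega)$ is $\mathcal R$-bounded. For compatible data, $\operatorname{div}u=g$.

*The pressure.* Suppose first that the arguments of $\mathcal U(\lambda)$ lie in $L^2\cap L^q$. Apply Lemma 6(b) at the fixed scale $t_0$, absorbing the factor $t_0$ into $\pi$. We obtain
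$$\int(\mu Du-\pi I-H):\nabla\varphi=\int(F-\lambda\rho u+G)\cdot\varphi.\tag{21}$$
Here $(G,\pi)$ is the image of $(\lambda\rho u-F,\mu Du-H)$ under a fixed operator that is bounded on every $L^s$.

Since $G\in\mathcal G_2\cap L^q$, Lemma 12 gives $G=Q(G/\rho)=Q_q(G/\rho)\in\mathcal G_q$. By continuity, (21) and the inclusion $G\in\mathcal G_q$ persist for all $L^q$ arguments. Write $G=-\nabla\theta$ with $\theta\in\mathcal W^1_q$.

*Second derivatives.* Localize (21) by (18) at a small fixed scale, apply Lemma 10(b), and sum the $q$-th powers. This gives
$$\|(\nabla u,\pi)\|_{W^1_q(\dot\Omega)}\lesssim\|F-\lambda\rho u+G\|_q+\|(H,\operatorname{div}u)\|_{W^1_q(\dot\Omega)}+\|u\|_{W^1_q}+\|\pi\|_q.$$
This is an estimate for the linear system (17), which does not involve $\lambda$. It therefore applies also to random sums of solutions and to difference quotients in $\lambda$.

Consequently $\mathbf A(\lambda):(F_1,\dots,F_{11})\mapsto u$ and $\mathbf P(\lambda):(F_1,\dots,F_{11})\mapsto\pi+\theta$ are holomorphic and have the required $\mathcal R$-bounds for $l=0$. Cauchy's formula gives $l=1$. Integration by parts in (21) shows that they solve (1).

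*Uniqueness.* Let $u\perp\mathcal G_{q'}$ and $p=p_1+p_2\in W^1_q(\dot\Omega)+\mathcal W^1_q$ solve the homogeneous problem. For $F\in C_c^\infty(\Omega)$ put $v=R(\lambda)F$.

By Theorem 2 at the exponent $q'$, we have $v\in W^1_{q'}$ when $\lambda_0$ is large. As above, $v$ satisfies (21) with $H=0$, $\pi\in L^{q'}$ and $G\in\mathcal G_{q'}$. By density we may test this identity with $u$, which gives
$$\int F\cdot u=\int(\lambda\rho u\cdot v+\mu Du:\nabla v).$$
Testing the homogeneous equation with $v$ shows that the right side equals $\int p_1\operatorname{div}v-\int\nabla p_2\cdot v=0$. Hence $u=0$.

Only first derivatives of $v$ were used, so the condition $q'\le r$ is not needed. ∎

## 8. Proof of Corollary 4

We use two known results on bounded Lipschitz domains. First, (H$_q$) holds for $|1/q-1/2|<1/6+\gamma$ [FMM].

Second, there is $s$ with $\frac{2N}{N-1}<s<\frac{2N}{N-2}$ that has the following property for small $t$. If $-\Delta v+\nabla p=\operatorname{Div}K$ and $\operatorname{div}v=0$ in $\Omega\cap B(x,Ct)$, and $v=0$ on $\partial\Omega\cap B(x,Ct)$, then
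$$A^s_t(\nabla v)(x)\lesssim A^s_{Ct}(|v|/t+|K|)(x).\tag{22}$$
See [BS, MW], and [S26, Lemma 2.2] for this local form.

By duality it suffices to treat $q>2$. Let $u$ solve (9) with $H=0$. Apply (22) with $t=\varepsilon$, $v=\varepsilon u$ and
$$K=\varepsilon^{-1}\nabla\Delta^{-1}\big(1_{B(x,C\varepsilon)}(F-\omega u)\big).$$
By (4) and (6), this gives $A^s_\varepsilon e\lesssim A_{C\varepsilon}(e+d)$. A second application of (6) and (4) gives
$$A^m_\varepsilon u\lesssim A_{C\varepsilon}(e+d)\qquad\text{whenever }\frac1m>\frac1s-\frac1N .$$
Since $1/s-1/N<1/2-3/(2N)$, we can take $m>q$ throughout the stated range, after decreasing $\gamma$. Now (3) and Proposition 8 prove the assertion for $|\lambda|\ge\lambda_0$.

For $|\lambda|\le\lambda_0$, the energy estimate and Poincaré's inequality give $\|R(\lambda)F\|_{W^1_2}\lesssim\|F\|_2$. The same local argument at a fixed scale then gives $\|R(\lambda)F\|_q\lesssim\|F\|_2$. By Minkowski's inequality and the boundedness of $\Omega$,
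$$[\lambda_jR(\lambda_j)F_j]_q\lesssim\Big(\sum_j\|F_j\|_2^2\Big)^{1/2}\lesssim[F]_q.\qquad∎$$
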